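\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\def\PPAD{\textup{\textsf{PPAD}}}
\def\FIXP{\textup{\textsf{FIXP}}}

\begin{document}

\title{On the Ordered Field Property of\\Discounted Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of games has the ordered field property if each of its games can be solved within the field generated by its data. Shapley observed in 1953 that stochastic games lack this property, and Raghavan and Filar asked in 1991 for a characterization of the classes that have it. We answer this question for discounted two-player games when the transitions and the discount factor are given and the rewards are unrestricted. Suppose that both players have at least two actions in every state. Then all rational rewards admit a rational stationary Nash equilibrium if and only if certain matrices of discounted return times have rank one. The condition can be tested in polynomial time, and when it fails, some rational zero-sum rewards give the value $\sqrt2$. For zero-sum games we obtain a characterization with no assumption on the numbers of actions.

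As part of the proof we show that nonzero-sum switching control games have the ordered field property, which Filar established in 1981 for the zero-sum case. We also show that computing an exact stationary Nash equilibrium of such a game is $\PPAD$-complete.
\end{abstract}

\section{Introduction}

A classical theorem of Weyl states that a matrix game with entries in an ordered field has its value and a pair of optimal strategies in the same field~\cite{Wey50}. This is known as the \emph{ordered field property}, and bimatrix games share it. Without it, no algorithm that performs finitely many arithmetic operations and comparisons can find an exact solution. When Shapley introduced stochastic games~\cite{Sha53}, he pointed out that they do not have the property: a game with rational data may have an irrational value.

The property has since been established for a number of special classes. Parthasarathy and Raghavan~\cite{PR81} proved it for \emph{single controller} games, in which the transitions depend on the action of one fixed player. Their result covers nonzero-sum games. Filar~\cite{Fil81} proved it for zero-sum \emph{switching control} games, in which the player who controls the transitions may vary with the state. Recently Hansen and Nie~\cite{HN25} proved it for nonzero-sum two-player games of perfect information. In their 1991 survey, Raghavan and Filar~\cite{RF91} listed the characterization of the ordered field property as an open problem; see also the account in~\cite{AEFM17}.

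Each of the three classes just mentioned is defined by a condition on the transitions and leaves the rewards free. We solve the characterization problem in this setting, for discounted games with two players. A \emph{game form} consists of the states, the actions, the transition probabilities and the discount factor $\beta$. Fix a state $s$ and stationary play in all other states. If the actions $i$ and $j$ are played in $s$, the play first returns to $s$ after a random number $\tau\in\{1,2,\dots,\infty\}$ of steps. The \emph{return matrix} of $s$ has the entry $1-\mathbb{E}[\beta^\tau]$ in position $(i,j)$. We say that the form has \emph{rank one} if all of its return matrices have rank one. A state is \emph{one-sided} if exactly one of the players has more than one action there.

\begin{restatable}{theorem}{charthm}\label{thm:char}
For a rational game form without one-sided states, the following are equivalent.
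\begin{enumerate}[label=\textup{(\alph*)}]
\item For every subfield $\FF\subseteq\RR$ and all rewards in $\FF$, the game has a stationary Nash equilibrium whose probabilities and payoffs lie in $\FF$.
\item For all rational zero-sum rewards, the value of every state is rational.
\item The form has rank one.
\end{enumerate}
Moreover, for every rational game form, \textup{(c)} implies \textup{(a)}, and \textup{(c)} can be decided in polynomial time.
\end{restatable}

A one-sided state can be removed by duplicating the single action of the passive player, and duplicating actions does not affect condition~(c). Hence the rank-one forms make up the largest class of rational forms that is closed under duplication of actions and has the ordered field property. Perhaps surprisingly, this class is the same for zero-sum and for nonzero-sum rewards. It contains forms in which the probability of staying in a state depends on both players (Example~\ref{ex:return}). For zero-sum games we can also treat one-sided states as they are.

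\begin{restatable}{theorem}{zerosumthm}\label{thm:zerosum}
A rational game form has a rational value for all rational zero-sum rewards if and only if its return matrices have rank one for all stationary profiles that are pure in the one-sided states. If this condition fails, then there are rational zero-sum rewards for which some state has value $\sqrt2$.
\end{restatable}

To prove necessity we choose the value first and the rewards afterwards. The value vector is $\sqrt2$ times the vector of discounted hitting times of a state whose return matrix has rank at least two. Once this vector is fixed, Shapley's equations become independent problems, one for each state, and we solve each of them using conjugation in $\QQ(\sqrt2)$. To prove sufficiency we show that the return matrices of a state, together with their multiples, fill an open subset of a linear space. All matrices in this space then have rank at most one, so they have a common row or column factor. Consequently, after a linear change of the payoff coordinates, the equilibrium conditions become block triangular, and each diagonal block is a rescaled switching control problem.

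This leaves the case of nonzero-sum switching control games, for which the ordered field property has, to our knowledge, been open since the work of Filar. Our last result settles this case together with its computational complexity.

\begin{restatable}{theorem}{switchthm}\label{thm:switch}
Every discounted two-player switching control game with data in a subfield $\FF\subseteq\RR$ has a stationary Nash equilibrium whose probabilities and payoffs lie in $\FF$. For rational data, computing an exact stationary Nash equilibrium is $\PPAD$-complete.
\end{restatable}

The difficulty is that the payoff of the player who does not control a state contains a product of two unknowns, namely the mixed action of the controller and a vector of continuation payoffs. For perfect information games, Hansen and Nie~\cite{HN25} eliminate this product by requiring only that the payoff lie between the smallest and the largest payoff given by an optimal pure action of the controller. We build on their idea. When both players move, the controller cannot change her mixed action freely, since the other player must still be playing a best response. We therefore replace the pure actions by the vertices of a face of a best-response polytope. The important point is that this polytope does not depend on the continuation payoffs.

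\subsection{Related work}

Some classes with the ordered field property restrict the rewards as well, and these are outside the scope of our characterization. They include games with separable rewards and state independent transitions~\cite{PTV84}, zero-sum games with additive rewards and transitions~\cite{RTV85}, and two-state games in which one player controls the rewards~\cite{VTPD90}. Krishnamurthy, Parthasarathy and Ravindran gave sufficient conditions for mixtures of known classes~\cite{KPR10} and treated a subclass of multi-player switching control games~\cite{KPR12}.

Avrachenkov, Ejov, Filar and Moghaddam~\cite{AEFM17} approached the question of Raghavan and Filar by enlarging the field. They showed constructively that every zero-sum game with real algebraic data has a real algebraic value. Attia and Oliu-Barton~\cite{AO18} bounded the algebraic degree of the value by the rank of a matrix built from the Shapley--Snow kernels of the game. Neither result determines the forms whose values are always rational. For the limiting average payoff, which we do not consider, Thuijsman and Raghavan~\cite{TR97} proved an ordered field property for $\eps$-equilibria of switching control games.

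Computing an approximate stationary equilibrium of a discounted game is in $\PPAD$~\cite{DLM+23,JMS23}, and it is $\PPAD$-hard already for two-player games of perfect information~\cite{DGZ23}. The exact problem is in $\FIXP$~\cite{FHHH21}. Hansen and Nie~\cite{HN25} placed it in $\PPAD$ for two-player games of perfect information. They also gave three-player games of perfect information whose only stationary equilibrium is irrational, so Theorem~\ref{thm:switch} does not extend to three players.

\section{Preliminaries}

For a finite set $I$, let $\Delta(I)$ be the set of probability vectors on $I$. For $I'\subseteq I$ we regard $\Delta(I')$ as a face of $\Delta(I)$. We write $e_i$ for a unit vector and $\val M$ for the value of the matrix game $M$, in which the row player maximizes. Throughout, $\FF$ is a subfield of $\RR$, and an object is \emph{over} $\FF$ if all numbers defining it lie in $\FF$.

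\begin{definition}[Game forms and stochastic games]
A \emph{game form} consists of a finite set $S$ of states, nonempty finite action sets $I_s$ and $J_s$ of players~1 and~2 for each $s\in S$, transition probabilities $p(s,i,j)\in\Delta(S)$, and a discount factor $\beta\in[0,1)$. A \emph{game} consists of a form and reward matrices $A_s,B_s\in\RR^{I_s\times J_s}$. It is \emph{zero-sum} if $B_s=-A_s$ for all $s$. In state $s$ the players simultaneously choose $i$ and $j$, they receive $A_s(i,j)$ and $B_s(i,j)$, and the next state is drawn from $p(s,i,j)$. The reward in round $k=0,1,\dots$ has weight $\beta^k$.

The form has \emph{switching control} if there is a partition $S=S_1\cup S_2$ such that $p(s,i,j)$ is independent of $j$ for $s\in S_1$ and independent of $i$ for $s\in S_2$.
\end{definition}

We view $p(s,i,j)$ as a row vector and define the row vector
\[
Q_s(i,j)=e_s^\top-\beta\,p(s,i,j),
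\]
which we extend bilinearly to mixed actions. For a column vector $h\in\RR^S$, let $Q_s[h]$ be the $I_s\times J_s$ matrix with entries $Q_s(i,j)h$.

A \emph{stationary profile} $\sigma=(x_s,y_s)_{s\in S}$ is a point of $\Sigma=\prod_s\bigl(\Delta(I_s)\times\Delta(J_s)\bigr)$. Let $Q(\sigma)$ be the matrix with rows $q_s(\sigma)=Q_s(x_s,y_s)$. Then $Q(\sigma)=\mathrm{Id}-\beta P(\sigma)$ for a stochastic matrix $P(\sigma)$, so it has the inverse
\[
G(\sigma)=\sum_{k\ge0}\beta^kP(\sigma)^k .
\]
The payoff vectors of the two players, indexed by the initial state, are
\[
u(\sigma)=G(\sigma)\,(x_s^\top A_sy_s)_{s\in S},\qquad
w(\sigma)=G(\sigma)\,(x_s^\top B_sy_s)_{s\in S}.
\]
The profile is a \emph{stationary Nash equilibrium} if, from every initial state, neither player can gain by switching to any other strategy. We use the following standard facts. The first consists of the optimality conditions for Markov decision processes (see~\cite{FV97}), the second is due to Fink~\cite{Fin64} and Takahashi~\cite{Tak64}, and the third is due to Shapley~\cite{Sha53}.

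\begin{proposition}\label{prop:basic}
The following hold for every game.
\begin{enumerate}
\item A profile $\sigma$ is a stationary Nash equilibrium if and only if there are $u,w\in\RR^S$ such that, for every $s\in S$,
\begin{equation}\label{eq:NE}
\begin{aligned}
(A_s-Q_s[u])\,y_s&\le0, &&\text{with equality on }\supp(x_s),\\
(B_s-Q_s[w])^\top x_s&\le0, &&\text{with equality on }\supp(y_s).
\end{aligned}
\end{equation}
In that case $u=u(\sigma)$ and $w=w(\sigma)$.
\item A stationary Nash equilibrium exists.
\item If the game is zero-sum, its value is the unique $v\in\RR^S$ with $\val(A_s-Q_s[v])=0$ for all $s$, and $u(\sigma)=v$ for every stationary Nash equilibrium $\sigma$.
\end{enumerate}
\end{proposition}

\begin{definition}[Return matrices]\label{def:return}
For $s\in S$ and $\sigma\in\Sigma$, let $h^s(\sigma)=G(\sigma)e_s/G(\sigma)_{ss}$. Equivalently, $h^s(\sigma)$ is the unique vector $h$ with
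\begin{equation}\label{eq:hit}
h_s=1,\qquad q_t(\sigma)h=0\quad\text{for all }t\ne s.
\end{equation}
The \emph{return matrix} of $s$ under $\sigma$ is $R_s(\sigma)=Q_s[h^s(\sigma)]$. The form has \emph{rank one} if $\rank R_s(\sigma)=1$ for all $s\in S$ and $\sigma\in\Sigma$.
\end{definition}

By~\eqref{eq:hit}, coordinate $t$ of $h^s(\sigma)$ is the expectation of $\beta^k$, where $k\ge0$ is the number of steps needed to reach $s$ from $t$. Thus the definition agrees with the one in the introduction. In particular $0\le h^s(\sigma)\le1$, and all entries of $R_s(\sigma)$ are at least $1-\beta>0$.

\begin{example}\label{ex:return}
A switching control form has rank one, since each return matrix has identical columns or identical rows. For a different example, take a state $s$ with two actions for each player and an absorbing state $o$ with one action for each player. Let the probabilities of staying in $s$ be
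\[
\begin{pmatrix}0&2/3\\2/3&1\end{pmatrix},
\qquad\text{so that}\qquad
R_s=\begin{pmatrix}1&1-2\beta/3\\1-2\beta/3&1-\beta\end{pmatrix}.
\]
We have $\det R_s=\beta(3-4\beta)/9$. For $\beta=3/4$ the form has rank one, although it does not have switching control. For $\beta=1/2$ it does not have rank one.
\end{example}

We also need two facts on linear inequalities, where an equation counts as two inequalities.

\begin{proposition}\label{prop:lp}
The following hold.
\begin{enumerate}
\item A system of linear inequalities over $\FF$ that has a real solution has a solution over $\FF$. The vertices of its solution set are over $\FF$. For $\FF=\QQ$, their encoding length is polynomial in that of the system.
\item There is a polynomial $\pi$ with the following property. Let $Cz\le c$ be a rational system of encoding length at most $\lambda$, and suppose that $C\hat z\le c+\eta\mathbf1$, where $0\le\eta\le2^{-\pi(\lambda)}$. Then the system has a solution $z$ with $\|z-\hat z\|_\infty\le2^{\pi(\lambda)}\eta$.
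\end{enumerate}
\end{proposition}

Both are standard; see~\cite{Sch86}. In the second, the least $\eta\ge0$ for which the relaxed system is feasible is the optimum of a linear program. It has polynomial encoding length and must therefore be zero. The distance bound then follows from~\cite[Theorem~10.5]{Sch86}.

Finally, $\PPAD$ is the class of total search problems introduced by Papadimitriou~\cite{Pap94}. It is closed under polynomial-time reductions. We use it through the following result of Etessami and Yannakakis~\cite[Proposition~2.2]{EY10}, stated here for Lipschitz maps.

\begin{proposition}\label{prop:EY}
Suppose that each instance $\Gamma$ of a problem specifies a self-map $T$ of a nonempty polytope, whose rational defining inequalities are computable in polynomial time. Suppose that $T$ can be evaluated at rational points in polynomial time and has Lipschitz constant at most $2^{\poly(|\Gamma|)}$. Then the following problem is in $\PPAD$: given $\Gamma$ and a rational $\delta>0$ in binary, find a rational point $z$ of the polytope with $\|T(z)-z\|_\infty\le\delta$.
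\end{proposition}

\section{Existence of rational equilibria in switching control games}\label{sec:switch}

The argument of this section does not use that the transitions are probabilities, and in Section~\ref{sec:char} we apply it after a change of coordinates. We therefore state it for an abstract version of~\eqref{eq:NE}.

\begin{definition}[Switching system]
A \emph{switching system} consists of a finite set $S$, a partition $S=S_1\cup S_2$, and for each $s\in S$ three $I_s\times J_s$ matrices $A_s$, $B_s$ and $N_s[z]$. The entries of $A_s$ and $B_s$ are numbers. Entry $(i,j)$ of $N_s[z]$ is a linear function $\ell_{s,i}(z)$ of $z\in\RR^S$ if $s\in S_1$, and a linear function $\ell_{s,j}(z)$ if $s\in S_2$. A \emph{solution} is a triple $(\sigma,u,w)\in\Sigma\times\RR^S\times\RR^S$ that satisfies~\eqref{eq:NE} with $N_s$ in place of $Q_s$.
\end{definition}

For $s\in S_1$ the conditions on a solution read
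\begin{align}
(A_sy_s)_i&\le\ell_{s,i}(u) &&\text{for all }i\in I_s,\text{ with equality on }\supp(x_s),\label{eq:sw1}\\
(B_s^\top x_s)_j&\le\sum_{i\in I_s}x_s(i)\,\ell_{s,i}(w) &&\text{for all }j\in J_s,\text{ with equality on }\supp(y_s).\label{eq:sw2}
\end{align}
The only nonlinear expression is the right-hand side of~\eqref{eq:sw2}, and it does not depend on $j$.

Fix nonempty sets $I'_s\subseteq I_s$ and $J'_s\subseteq J_s$, and let $i_s$ and $j_s$ be their first elements. For $s\in S_1$ define
\begin{align*}
X_s&=\{x\in\Delta(I'_s):(B_s^\top x)_j\ge(B_s^\top x)_k\text{ for all }j\in J'_s,\ k\in J_s\},\\
\varphi_s(x,w)&=(B_s^\top x)_{j_s}-\sum_i x(i)\,\ell_{s,i}(w).
\end{align*}
For $s\in S_2$ define
\begin{align*}
Y_s&=\{y\in\Delta(J'_s):(A_sy)_i\ge(A_sy)_k\text{ for all }i\in I'_s,\ k\in I_s\},\\
\psi_s(y,u)&=(A_sy)_{i_s}-\sum_j y(j)\,\ell_{s,j}(u).
\end{align*}
The polytopes $X_s$ and $Y_s$ do not depend on $u$ or $w$.

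A \emph{pattern} consists of the sets $I'_s$ and $J'_s$, two vertices $x_s^-,x_s^+$ of $X_s$ for each $s\in S_1$, and two vertices $y_s^-,y_s^+$ of $Y_s$ for each $s\in S_2$. The two vertices may coincide. A pattern determines a \emph{linear} system $\Lambda$ in the unknowns $u$, $w$, $(y_s)_{s\in S_1}$ and $(x_s)_{s\in S_2}$. For $s\in S_1$ it contains the constraints
\[
\begin{gathered}
y_s\in\Delta(J'_s),\qquad
(A_sy_s)_i\le\ell_{s,i}(u)\ \text{ for all }i\in I_s,\text{ with equality on }I'_s,\\
\varphi_s(x_s^-,w)\le0\le\varphi_s(x_s^+,w),
\end{gathered}
\]
and for $s\in S_2$ it contains the constraints
\[
\begin{gathered}
x_s\in\Delta(I'_s),\qquad
(B_s^\top x_s)_j\le\ell_{s,j}(w)\ \text{ for all }j\in J_s,\text{ with equality on }J'_s,\\
\psi_s(y_s^-,u)\le0\le\psi_s(y_s^+,u).
\end{gathered}
\]

\begin{lemma}\label{lem:extend}
Consider a switching system over $\FF$ and a pattern. Every solution of $\Lambda$ over $\FF$ extends to a solution of the switching system over $\FF$. For $\FF=\QQ$, the extension can be computed in polynomial time.
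\end{lemma}

\begin{proof}
We have to supply $x_s$ for $s\in S_1$ and $y_s$ for $s\in S_2$. Let $s\in S_1$ and write $\varphi^\pm=\varphi_s(x_s^\pm,w)$. If $\varphi^-=\varphi^+=0$, set $x_s=x_s^-$. Otherwise set
\[
x_s=\frac{\varphi^+x_s^--\varphi^-x_s^+}{\varphi^+-\varphi^-}.
\]
In both cases $x_s$ is a convex combination of $x_s^-$ and $x_s^+$, so $x_s\in X_s$. It is over $\FF$ by Proposition~\ref{prop:lp}. Since $\varphi_s$ is linear in its first argument, $\varphi_s(x_s,w)=0$.

Condition~\eqref{eq:sw1} follows from $\Lambda$, because $\supp(x_s)\subseteq I'_s$. As $x_s\in X_s$, the maximum of $(B_s^\top x_s)_j$ is attained at every $j\in J'_s$. As $\varphi_s(x_s,w)=0$, this maximum equals the right-hand side of~\eqref{eq:sw2}. Together with $\supp(y_s)\subseteq J'_s$ this gives~\eqref{eq:sw2}. The states in $S_2$ are treated in the same way with the players exchanged.
\end{proof}

\begin{lemma}\label{lem:field}
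A switching system over $\FF$ that has a real solution has a solution over $\FF$.
\end{lemma}

\begin{proof}
Let $(\sigma,u,w)$ be a real solution, and take $I'_s=\supp(x_s)$ and $J'_s=\supp(y_s)$. For $s\in S_1$, condition~\eqref{eq:sw2} gives $x_s\in X_s$ and $\varphi_s(x_s,w)=0$. Let $x_s^-$ and $x_s^+$ be vertices of $X_s$ that minimize and maximize $\varphi_s(\cdot,w)$. Then $\varphi_s(x_s^-,w)\le0\le\varphi_s(x_s^+,w)$. Choose $y_s^\pm$ for $s\in S_2$ in the same way.

The system $\Lambda$ of this pattern is over $\FF$, and the given solution satisfies it. By Proposition~\ref{prop:lp} it has a solution over $\FF$, to which we apply Lemma~\ref{lem:extend}.
\end{proof}

For a switching control game, the conditions~\eqref{eq:NE} form a switching system with $N_s=Q_s$. Hence Proposition~\ref{prop:basic} and Lemma~\ref{lem:field} prove the first statement of Theorem~\ref{thm:switch}.

\section{Complexity of stationary equilibria in switching control games}

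We next find a feasible pattern from an approximate equilibrium. Rounding an exponentially accurate fixed point by linear programming is a method of Etessami and Yannakakis~\cite{EY10}. Our fixed point map is not piecewise linear, so we apply the rounding to the system $\Lambda$.

Let $\Gamma$ be a rational game of encoding length $|\Gamma|$. We call a number \emph{moderate} if its absolute value is at most $2^{\poly(|\Gamma|)}$ for a fixed polynomial. Such bounds never depend on the accuracy $\delta$. The rewards and $1/(1-\beta)$ are moderate, and hence so are the entries of $G(\sigma)$, $u(\sigma)$ and $w(\sigma)$.

\begin{lemma}\label{lem:approx}
There is a moderate $\kappa$ for which the following task reduces to a problem in $\PPAD$. Given $\Gamma$ and $\delta>0$ in binary, find a rational profile $\hat\sigma$ and rational vectors $u,w$ with moderate entries, such that $(\hat\sigma,u,w)$ satisfies every inequality and equality in~\eqref{eq:NE} up to an error of $\kappa\delta$. Here the supports are those of $\hat\sigma$.
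\end{lemma}

\begin{proof}
For $\sigma\in\Sigma$ set
\[
\alpha_s(\sigma)=(A_s-Q_s[u(\sigma)])\,y_s,\qquad
\gamma_s(\sigma)=(B_s-Q_s[w(\sigma)])^\top x_s .
\]
The definition of the payoffs gives $x_s^\top\alpha_s(\sigma)=y_s^\top\gamma_s(\sigma)=0$. Let $\Pi$ denote Euclidean projection onto a probability simplex, and define
\[
T(\sigma)=\bigl(\Pi(x_s+\alpha_s(\sigma)),\ \Pi(y_s+\gamma_s(\sigma))\bigr)_{s\in S}.
\]
This self-map of $\Sigma$ can be evaluated exactly in polynomial time. Its Lipschitz constant is moderate, since $\Pi$ is nonexpansive and
\[
G(\sigma)-G(\sigma')=G(\sigma)\bigl(Q(\sigma')-Q(\sigma)\bigr)G(\sigma').
\]
By Proposition~\ref{prop:EY}, finding a rational $\sigma$ with $\|T(\sigma)-\sigma\|_\infty\le\delta$ is in $\PPAD$. We output $\hat\sigma=T(\sigma)$, $u=u(\sigma)$ and $w=w(\sigma)$.

Fix a state, omit it from the notation, and let $m$ bound the numbers of actions. The projection has the form $\hat x(i)=\max\{x(i)+\alpha_i-\theta,0\}$ for some $\theta\in\RR$. Since $\|\hat x-x\|_\infty\le\delta$, we have
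\[
\alpha_i\le\theta+\delta\quad\text{for all }i,\qquad
|\alpha_i-\theta|\le\delta\quad\text{for }i\in\supp(\hat x).
\]
In particular $|\hat x^\top\alpha-\theta|\le\delta$. Also $|\hat x^\top\alpha|=|(\hat x-x)^\top\alpha|\le m\delta\|\alpha\|_\infty$. Hence $|\theta|$ is at most a moderate multiple of $\delta$. Finally, $(A-Q[u])\hat y$ differs from $\alpha$ by at most a moderate multiple of $\delta$. This proves the claim for the first line of~\eqref{eq:NE}, and the second line is symmetric.
\end{proof}

\switchthm*

\begin{proof}
The first statement was proved in Section~\ref{sec:switch}. A game with one state has switching control, and its stationary equilibria are the Nash equilibria of a bimatrix game. Hardness therefore follows from the theorem of Chen, Deng and Teng~\cite{CDT09}.

For membership, apply Lemma~\ref{lem:approx} with an accuracy $\delta$ to be fixed below. Let $I'_s=\supp(\hat x_s)$ and $J'_s=\supp(\hat y_s)$, and consider $s\in S_1$. The approximate version of~\eqref{eq:sw2} shows that $\hat x_s$ violates the constraints of $X_s$ by at most $2\kappa\delta$, and that $|\varphi_s(\hat x_s,w)|\le\kappa\delta$. The constraints of $X_s$ have encoding length polynomial in $|\Gamma|$. For small enough $\delta$, Proposition~\ref{prop:lp} thus gives a point $\tilde x_s\in X_s$ whose distance from $\hat x_s$ is at most a moderate multiple of $\delta$. The coefficients of $\varphi_s(\cdot,w)$ are moderate, so
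\[
|\varphi_s(\tilde x_s,w)|\le\kappa'\delta
\]
for a moderate $\kappa'\ge\kappa$. By linear programming, compute vertices $x_s^-$ and $x_s^+$ of $X_s$ that minimize and maximize $\varphi_s(\cdot,w)$. They satisfy
\[
\varphi_s(x_s^-,w)\le\kappa'\delta,\qquad\varphi_s(x_s^+,w)\ge-\kappa'\delta.
\]
Compute $y_s^\pm$ for $s\in S_2$ in the same way.

We now have a pattern, and the point given by $u$, $w$, $(\hat y_s)_{s\in S_1}$ and $(\hat x_s)_{s\in S_2}$ violates its system $\Lambda$ by at most $\kappa'\delta$. The coefficients of $\Lambda$ are determined by the data of $\Gamma$ and by vertices of the polytopes $X_s$ and $Y_s$. Hence the encoding length of $\Lambda$ is bounded by a polynomial in $|\Gamma|$ that is the same for all patterns and does not involve $\delta$. We can therefore fix $\delta=2^{-\poly(|\Gamma|)}$ in advance so that Proposition~\ref{prop:lp} applies to the polytopes $X_s$ and $Y_s$ and to $\Lambda$. Then $\Lambda$ is feasible. We solve it by linear programming, and Lemma~\ref{lem:extend} yields an exact rational equilibrium. All steps after Lemma~\ref{lem:approx} take polynomial time.
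\end{proof}

\section{Complexity of deciding whether a form has rank one}

Definition~\ref{def:return} quantifies over all stationary profiles. In this section we replace it by a condition on a single profile. The decomposition that we use is of Dulmage--Mendelsohn type; see Murota~\cite{Mur00} for such decompositions of matrices with variable entries.

Call a set $L\subseteq S$ \emph{closed} if the vectors $Q_s(i,j)$ with $s\in L$, $i\in I_s$ and $j\in J_s$ span a space of dimension $|L|$. For instance, a set of states that the play can never leave is closed.

\begin{lemma}\label{lem:closed}
Let $\sigma\in\Sigma$ be arbitrary. A set $L$ is closed if and only if $Q_s[G(\sigma)e_t]=0$ for all $s\in L$ and $t\notin L$.
\end{lemma}

\begin{proof}
The rows $q_t(\sigma)$, $t\in S$, form a basis, and every row vector $d$ has the expansion $d=\sum_t(d\,G(\sigma)e_t)\,q_t(\sigma)$. The span in the definition contains the $|L|$ independent vectors $q_s(\sigma)$, $s\in L$. Thus $L$ is closed exactly when the expansion of each $Q_s(i,j)$ with $s\in L$ uses only these vectors.
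\end{proof}

Fix a pure stationary profile $\sigma^0$, and set
\[
G^0=G(\sigma^0),\qquad N_{st}=Q_s[G^0e_t].
\]
By linearity,
\begin{equation}\label{eq:coords}
Q_s[G^0z]=\sum_{t\in S}z_tN_{st}\qquad\text{for all }z\in\RR^S.
\end{equation}
The matrix $N_{ss}=G^0_{ss}R_s(\sigma^0)$ has positive entries. Let $D$ be the directed graph on $S$ with an arc from $s$ to $t$ whenever $N_{st}\ne0$. By Lemma~\ref{lem:closed}, a set is closed if and only if no arc of $D$ leaves it. Write $C(s)$ for the strongly connected component of $s$ in $D$.

\begin{definition}[Layered form]\label{def:layered}
A form is \emph{layered} if every state $s$ satisfies at least one of the following conditions.
\begin{enumerate}[label=(L\arabic*)]
\item All rows of all matrices $N_{st}$, $t\in C(s)$, are multiples of the first row of $N_{ss}$.
\item All columns of all matrices $N_{st}$, $t\in C(s)$, are multiples of the first column of $N_{ss}$.
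\end{enumerate}
\end{definition}

We will show that the layered forms are exactly the forms of rank one. The main step is to determine how the vector $G(\sigma)e_s$ can vary with $\sigma$.

\begin{lemma}\label{lem:open}
Fix $s\in S$, and let
\begin{align*}
L&=\{t\ne s:Q_t[G(\sigma)e_s]=0\text{ for all }\sigma\in\Sigma\},\\
H&=\{h\in\RR^S:Q_t[h]=0\text{ for all }t\in L\}.
\end{align*}
Then $L$ is closed, and the set $\{\lambda G(\sigma)e_s:\lambda>0,\ \sigma\in\Sigma\}$ contains a nonempty open subset of the linear space $H$.
\end{lemma}

\begin{proof}
Let $V=S\setminus(L\cup\{s\})$. A \emph{deviation} at $t$ is a choice of one player and one action of that player at $t$. To the action $i$ of player~1 we associate the vector $d_t(\sigma)=Q_t(i,y_t)$, and to the action $j$ of player~2 the vector $d_t(\sigma)=Q_t(x_t,j)$.

We first show that every $t\in V$ has a deviation for which $d_t(\sigma)G(\sigma)e_s$ does not vanish identically on $\Sigma$. Choose $\sigma$ such that $M=Q_t[h^s(\sigma)]\ne0$. If $My_t\ne0$, a deviation of player~1 has the required property. Suppose that $My_t=0$, and choose $(i,j)$ with $M(i,j)\ne0$. Let $\sigma'$ be obtained from $\sigma$ by replacing $x_t$ with $e_i$. Then $q_t(\sigma')h^s(\sigma)=e_i^\top My_t=0$, so $h^s(\sigma')=h^s(\sigma)$ by~\eqref{eq:hit}. The deviation $j$ of player~2 now gives $d_t(\sigma')h^s(\sigma')=M(i,j)\ne0$.

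Fix such a deviation for each $t\in V$. The functions $d_t(\sigma)G(\sigma)e_s$ are nonzero rational functions on the affine hull of $\Sigma$. Hence there is a profile $\sigma^1$ in the relative interior of $\Sigma$ at which none of them vanishes. Write $G$, $d_t$ and $q_t$ for the values at $\sigma^1$.

For $\eps\in\RR^V$, define $\sigma(\eps)$ from $\sigma^1$ as follows. At each $t\in V$, replace the mixed action $\xi$ of the deviating player by $(1-\eps_t)\xi+\eps_te$, where $e$ is the chosen pure action. Then $\sigma(\eps)\in\Sigma$ for all $\eps$ in a neighborhood of $0$, and
\[
Q(\sigma(\eps))=Q(\sigma^1)+\sum_{t\in V}\eps_t\,e_t\,(d_t-q_t).
\]
The smooth map $\Phi(\lambda,\eps)=\lambda G(\sigma(\eps))e_s$ takes its values in $H$, by the definition of $L$. Since $q_tGe_s=0$ for $t\ne s$, its partial derivatives at $(1,0)$ are
\[
\frac{\partial\Phi}{\partial\lambda}=Ge_s,\qquad
\frac{\partial\Phi}{\partial\eps_t}=-Ge_t\,(d_t-q_t)\,Ge_s=-(d_tGe_s)\,Ge_t .
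\]
These are nonzero multiples of the independent vectors $Ge_t$, $t\notin L$. All these vectors therefore lie in $H$, and $L$ is closed by Lemma~\ref{lem:closed}. It follows that $\dim H=|S|-|L|$, so the partial derivatives form a basis of $H$. By the inverse function theorem, the image of $\Phi$ contains a nonempty open subset of $H$.
\end{proof}

\begin{proposition}\label{prop:layered}
A form has rank one if and only if it is layered. For rational forms this can be decided in polynomial time.
\end{proposition}

\begin{proof}
Suppose that the form has rank one. Fix $s$, and let $L$ and $H$ be as in Lemma~\ref{lem:open}. The $2\times2$ minors of $Q_s[h]$ are polynomials in $h$ that vanish on a nonempty open subset of $H$, and thus on all of $H$. Hence
\[
\mathcal N=\{Q_s[h]:h\in H\}
\]
is a linear space of matrices of rank at most one. Every $t\in C(s)$ has a path to $s$ in $D$. Since $L$ is closed and $s\notin L$, we have $t\notin L$. Lemma~\ref{lem:closed} gives $G^0e_t\in H$, and so $N_{st}\in\mathcal N$.

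We finish with the classical argument for such spaces. Write $N_{ss}=fg^\top$ with $f$ and $g$ positive. If $f'g'^\top\in\mathcal N$ is nonzero, then $f'$ is a multiple of $f$ or $g'$ is a multiple of $g$, for otherwise $fg^\top+f'g'^\top$ would have rank two. Thus $\mathcal N$ is the union of two subspaces: its matrices whose rows are multiples of $g^\top$, and its matrices whose columns are multiples of $f$. It must equal one of them, which gives (L1) or (L2).

Conversely, suppose that the form is layered. Fix $s$ and $\sigma$, and write $G(\sigma)e_s=G^0z$, so that $z_t=q_t(\sigma^0)G(\sigma)e_s$. The states with no path to $s$ in $D$ form a closed set that does not contain $s$. By Lemma~\ref{lem:closed}, applied to $\sigma$, we have $z_t=0$ for these states. A nonzero term $z_tN_{st}$ in~\eqref{eq:coords} thus requires an arc from $s$ to $t$ and a path back, that is, $t\in C(s)$. By (L1) or (L2), the positive matrix $R_s(\sigma)$ has rank one.

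To test whether a rational form is layered, invert $Q(\sigma^0)$, compute the matrices $N_{st}$ and the strongly connected components of $D$, and check (L1) and (L2).
\end{proof}

\section{Characterization of the ordered field property}\label{sec:char}

We first show that rank one is sufficient. The equilibrium conditions are solved one component of $D$ at a time.

\begin{proposition}\label{prop:suff}
Every game over $\FF$ whose form has rank one has a stationary Nash equilibrium whose probabilities and payoffs lie in $\FF$.
\end{proposition}

\begin{proof}
The form is layered by Proposition~\ref{prop:layered}. Since $\sigma^0$ is pure, $G^0$ and the matrices $N_{st}$ are over $\FF$. Substitute $u=G^0z$ and $w=G^0z'$. By~\eqref{eq:coords}, the conditions~\eqref{eq:NE} at $s$ become
\begin{equation}\label{eq:NEz}
\begin{aligned}
\Bigl(A_s-\sum_tz_tN_{st}\Bigr)y_s&\le0,&&\text{with equality on }\supp(x_s),\\
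\Bigl(B_s-\sum_tz'_tN_{st}\Bigr)^{\!\top}x_s&\le0,&&\text{with equality on }\supp(y_s).
\end{aligned}
\end{equation}
Order the strongly connected components of $D$ as $C_1,\dots,C_r$ so that each set $L_k=C_1\cup\dots\cup C_k$ is closed. The conditions~\eqref{eq:NEz} at the states of $L_k$ then involve only the unknowns $x_t,y_t,z_t,z'_t$ with $t\in L_k$. We prove by induction on $k$ that they have a solution over $\FF$. The case $k=0$ is empty, and the case $k=r$ proves the proposition.

Fix a solution over $\FF$ on $L=L_{k-1}$. We claim that it has a real extension to $C_k$. Modify the game by giving both players a single action at each $t\in L$, with the expected rewards and transition probabilities of the fixed pair $(x_t,y_t)$. The modified game has a stationary Nash equilibrium. Regard it as a profile $\sigma$ of the original game, and write its payoff vectors as $G^0\hat z$ and $G^0\hat z'$. Then $(\sigma,\hat z,\hat z')$ satisfies~\eqref{eq:NEz} at every state outside $L$. At the states of $L$, the payoff equations of player~1 read
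\[
\sum_{t\in L}(x_s^\top N_{st}y_s)\,\hat z_t=x_s^\top A_sy_s\qquad(s\in L).
\]
The fixed numbers $(z_t)_{t\in L}$ satisfy the same equations, as one sees by multiplying the first line of~\eqref{eq:NEz} by $x_s^\top$. The coefficient matrix is the $L\times L$ block of $Q(\sigma)G^0$. This product is invertible, and it is block triangular because $L$ is closed, so the block is invertible. Hence $\hat z_t=z_t$ for $t\in L$. In the same way $\hat z'_t=z'_t$ for $t\in L$. This proves the claim.

For $s\in C_k$ now set
\[
\tilde A_s=A_s-\sum_{t\in L}z_tN_{st},\qquad
\tilde B_s=B_s-\sum_{t\in L}z'_tN_{st},\qquad
N_s[\zeta]=\sum_{t\in C_k}\zeta_tN_{st}\quad(\zeta\in\RR^{C_k}).
\]
These data are over $\FF$, and the conditions~\eqref{eq:NEz} on $C_k$ are the conditions~\eqref{eq:NE} for $\tilde A_s$, $\tilde B_s$ and $N_s$.

Suppose that $s$ satisfies (L1), and let $g^\top$ be the first row of $N_{ss}$. Entry $(i,j)$ of $N_s[\zeta]$ has the form $g_j\ell_{s,i}(\zeta)$, where $g_j>0$. Divide column $j$ of $\tilde A_s$, $\tilde B_s$ and $N_s$ by $g_j$, and replace $y_s$ by the probability vector proportional to $(g_jy_s(j))_j$. This preserves the supports and multiplies each coordinate of the left-hand sides of~\eqref{eq:NEz} by a positive number. The substitution and its inverse map vectors over $\FF$ to vectors over $\FF$. If $s$ does not satisfy (L1), it satisfies (L2), and we rescale the rows and $x_s$ instead.

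The result is a switching system over $\FF$ on $C_k$, which has a real solution by the claim. By Lemma~\ref{lem:field} it has a solution over $\FF$. Undoing the rescaling completes the induction.
\end{proof}

The $\PPAD$-membership in Theorem~\ref{thm:switch} does not extend to all forms of rank one, because the encoding length can double from one component to the next.

\begin{example}
Let $\beta=1/2$, and take states $0,\dots,n$ and an absorbing state $o$ with reward $0$. State $0$ pays $2$ and leads to $o$. In state $k\ge1$ both players have two actions. The pairs $(1,1)$ and $(2,2)$ pay $0$ and lead to $k-1$. The pairs $(1,2)$ and $(2,1)$ pay $0$ and $\beta^k$, respectively, and lead to $o$. No state other than $o$ is visited twice, so the form has rank one. In the zero-sum game, state $k$ has value $\beta^k\xi_k$, where $\xi_0=2$ and
\[
\xi_k=\val\begin{pmatrix}\xi_{k-1}&0\\1&\xi_{k-1}\end{pmatrix}=\frac{\xi_{k-1}^2}{2\xi_{k-1}-1}.
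\]
Thus $1-1/\xi_k=2^{-2^k}$. The value has exponential encoding length, so no stationary equilibrium has polynomial encoding length.
\end{example}

We turn to necessity. The following lemma constructs the rewards of a single state.

\begin{lemma}\label{lem:sqrt}
Let $M$ be a rational matrix that satisfies one of the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ has a zero entry.
\item $M$ has at least two rows, at least two columns, a positive entry and a negative entry.
\item $\rank M\ge2$.
\end{enumerate}
Then there is a rational matrix $A$ with $\val(A-\sqrt2\,M)=0$.
\end{lemma}

\begin{proof}
We make two reductions. First, it suffices to prove the conclusion for a submatrix, with row set $I'$ and column set $J'$, say. Given $A$ on $I'\times J'$, choose an integer $K>\sqrt2\max_{i,j}|M(i,j)|$. Put $K$ in the remaining positions of the rows in $I'$, put $-K$ in the remaining positions of the columns in $J'$, and put $0$ elsewhere. Optimal strategies of the subgame then still guarantee $0$. This settles case~(i), using a $1\times1$ submatrix. Second, we may replace $M$ by $-M^\top$, since $\val(-Z^\top)=-\val Z$ for every matrix $Z$.

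Assume that (i) fails. We claim that, after these reductions, $M$ is a $2\times2$ matrix and some real vector $\zeta$ gives $M\zeta$ one positive and one negative coordinate. In case~(iii), take an invertible $2\times2$ submatrix. In case~(ii), let $M(i,j)>0>M(i',j')$. According to the sign of $M(i',j)$, column $j$ or row $i'$ contains entries of both signs. By the second reduction we may assume that it is a column. Take a $2\times2$ submatrix containing two such entries, and let $\zeta$ be the unit vector of that column.

The set of such vectors $\zeta$ is open and closed under multiplication by nonzero scalars. It therefore contains $(1,\omega)^\top$ for all $\omega$ in a nonempty open interval $\Omega$. The linear map $(a,b)\mapsto(a+b\sqrt2,\,a-b\sqrt2)$ of $\RR^2$ is invertible, so there are rationals $a$ and $b\ne0$ with
\[
a+b\sqrt2>0,\qquad a-b\sqrt2\in\Omega.
\]
Let $y=(1,a+b\sqrt2)^\top$ and $\bar y=(1,a-b\sqrt2)^\top$. Let $W$ be the rational matrix determined by
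\[
W\binom1a=2\binom0b,\qquad W\binom0b=\binom1a.
\]
Then $Wy=\sqrt2\,y$ and $W\bar y=-\sqrt2\,\bar y$. Set $A=MW$ and $Z=A-\sqrt2\,M$. We obtain
\[
Zy=0,\qquad Z\bar y=-2\sqrt2\,M\bar y.
\]
The coordinates of $M\bar y$ have opposite signs, so some positive vector $x$ is orthogonal to it. Since $y$ and $\bar y$ form a basis of $\RR^2$, it follows that $x^\top Z=0$. After normalization, the positive vectors $x$ and $y$ are mixed strategies that guarantee $0$ to the two players. Hence $\val Z=0$.
\end{proof}

\zerosumthm*

\begin{proof}
Suppose that the condition holds, and let $v$ be the value for some rational zero-sum rewards. At a one-sided state $t$, the matrix $A_t-Q_t[v]$ has a single row or a single column, and it has value $0$. It therefore has a zero entry. Keep the corresponding pair of actions at $t$, and delete the others. By Proposition~\ref{prop:basic}, the resulting game still has value $v$. Each of its return matrices either has size $1\times1$ or is a return matrix of the original form under a profile that is pure in the one-sided states. Its form thus has rank one, and $v$ is rational by Proposition~\ref{prop:suff}.

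Conversely, suppose that $\rank R_s(\sigma)\ge2$, where $\sigma$ is pure in the one-sided states. This inequality is preserved under small changes of the mixed actions in the other states, so we may take $\sigma$ rational. Then $h=h^s(\sigma)$ and the matrices $M_t=Q_t[h]$ are rational. We check that Lemma~\ref{lem:sqrt} applies to each of them.

The matrix $M_s=R_s(\sigma)$ satisfies~(iii). For $t\ne s$, equation~\eqref{eq:hit} gives $x_t^\top M_ty_t=0$. If some player has a single action at $t$, then $x_t$ and $y_t$ are both pure, and $M_t$ satisfies~(i). Otherwise $M_t$ has at least two rows and two columns. Its entries are neither all positive nor all negative, so it satisfies (i) or~(ii).

Lemma~\ref{lem:sqrt} now gives rational matrices $A_t$ with
\[
\val\bigl(A_t-Q_t[\sqrt2\,h]\bigr)=\val(A_t-\sqrt2\,M_t)=0\qquad\text{for all }t\in S.
\]
By Proposition~\ref{prop:basic}, the zero-sum game with these rewards has value $\sqrt2\,h$. As $h_s=1$, state $s$ has value $\sqrt2$.
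\end{proof}

\begin{example}
For the form in Example~\ref{ex:return} with $\beta=1/2$, we have $h=e_s$, and we may take $a=0$ and $b=1$ in the proof of Lemma~\ref{lem:sqrt}. This gives the reward $0$ at $o$ and
\[
A_s=\begin{pmatrix}1&2/3\\2/3&1/2\end{pmatrix}\begin{pmatrix}0&1\\2&0\end{pmatrix}=\begin{pmatrix}4/3&1\\1&2/3\end{pmatrix}.
\]
State $s$ has value $\sqrt2$, and it is optimal for each player to mix in the ratio $1:\sqrt2$. For $\beta=3/4$, the same transitions admit a rational equilibrium for all rational rewards.
\end{example}

\charthm*

\begin{proof}
For every rational form, (c) implies (a) by Proposition~\ref{prop:suff}, and (c) can be decided in polynomial time by Proposition~\ref{prop:layered}. Condition (a) with $\FF=\QQ$ implies (b), since the payoff vector of a stationary equilibrium of a zero-sum game is its value. If there are no one-sided states, the condition in Theorem~\ref{thm:zerosum} is exactly (c), so (b) implies (c).
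\end{proof}

For nonzero-sum rewards on a form that has one-sided states, we have shown that rank one is sufficient and that the condition of Theorem~\ref{thm:zerosum} is necessary. We do not determine the exact condition for such forms when actions may not be duplicated.

\end{document}
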